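\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pmw}{\operatorname{pmw}}
\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{Disjoint Grids and an Almost Linear Bound for\\ Perfect Matching Width\\ of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel, Rabinovich and Wiederrecht proved that a bipartite graph of large
\emph{perfect matching width} contains a large grid as a \emph{matching minor}.
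Applied to $\ell$ disjoint grids, their theorem and its polynomial versions
require a width that is a high power of $\ell$.

We show that width $\ell\,(k\log 2\ell)^{O(1)}$ already forces the disjoint
union of $\ell$ grids of order $k$ as a matching minor. For every fixed $k$ this
is optimal up to the polylogarithmic factor. It yields an almost linear
Erd\H{o}s-P\'osa bound for every planar bipartite matching minor. On the way we
prove that large width is always witnessed by a matching minor whose size is
polynomial in the width.
\end{abstract}

\section{Introduction}

A large grid minor is the standard certificate of large \emph{treewidth}
\cite{RS86}. Many applications, first among them the Erd\H{o}s-P\'osa property
of planar minors, call for a number $\ell$ of disjoint small grids. These can be
cut out of one large grid, but then the polynomial loss of the Grid Theorem is
paid on $\ell$ as well. Chekuri and Chuzhoy \cite{CC13} avoided this loss: up to
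a polylogarithmic factor, treewidth $\ell t^2$ forces $\ell$ disjoint subgraphs
of treewidth $t$. For a fixed planar minor, the optimal Erd\H{o}s-P\'osa bound
$O(\ell\log\ell)$ is due to Cames van Batenburg, Huynh, Joret and Raymond
\cite{CHJR19}.

For digraphs the corresponding parameter is \emph{directed treewidth}
\cite{Ree99,JRST01}, and its grid theorem is due to Kawarabayashi and Kreutzer
\cite{KK15}. Polynomial bounds were found only recently, by Campos, Ibiapina,
Lopes, Nogueira and Sau \cite{CILNS26} and then by Luo, Pan and Zhao
\cite{LPZ26}, who obtain $O(k^{92}\log^{15}2k)$ for a grid of order $k$. On the
packing side, Masa\v{r}\'ik et al.\ \cite{MMPRS22} showed that directed
treewidth roughly $(\ell t)^6$ forces $\ell$ subgraphs of directed treewidth $t$
with every vertex in at most four of them. The four can be lowered to two at the
price of a larger polynomial \cite{CLNS26}.

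\emph{Perfect matching width} was introduced by Norine \cite{Nor05}, who
conjectured a grid theorem for it with respect to \emph{matching minors}. Hatzel,
Rabinovich and Wiederrecht \cite{HRW19} proved the conjecture for bipartite
graphs by fixing a perfect matching and passing to the associated digraph.
Giannopoulou, Kreutzer and Wiederrecht \cite{GKW24} extended this to all planar
bipartite matching covered graphs in place of the grid, and proved an
Erd\H{o}s-P\'osa theorem for them. The bound of \cite{LPZ26} transfers to this
setting. However, a grid containing $\ell$ disjoint grids of order $k$ has order
$\Omega(k\sqrt\ell)$, so this route asks for width about $(k^2\ell)^{46}$.

\paragraph*{Contribution.}
We strengthen the grid theorem of \cite{HRW19} to many grids, with an almost
linear dependence on their number. There is an absolute constant $c$ such that
every bipartite matching covered graph $G$ with
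\[
  \pmw(G)\ \ge\ \ell\,(k\log 2\ell)^c
\]
contains the disjoint union of $\ell$ bipartite matching grids of order $k$ as a
matching minor (Theorem~\ref{thm:main}). The exponent of $\ell$ is best
possible. Indeed, $K_{m,m}$ has only $2m$ vertices, and its width is at least
$2m/3$, because every decomposition has a cut with a third of the vertices on
each side. So any threshold is $\Omega(\ell k^2)$.

The ideal statement would be that $\ell k^2$ suffices up to a logarithmic
factor. We do not prove this. Our constant $c$ is large, and for a single grid we
do not improve the known exponent of $k$.

Unlike the proof in \cite{HRW19}, ours changes the perfect matching, and it does
so twice. In Section~\ref{sec:relays} this reduces the graph to polynomial size
(Theorem~\ref{thm:small}), after which a random walk finds well connected pieces
that interfere little with the rest of the graph. Such a piece may be acyclic.
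In Section~\ref{sec:grids} one further change of the matching gives many of these
pieces large directed treewidth simultaneously. The Directed Grid Theorem is
applied only at the very end, separately in each piece.

Several ingredients are borrowed. Theorem~\ref{thm:small} is an analogue of the
size bound for treewidth sparsifiers \cite{CC15}, and its proof uses a tensor
argument of the kind used by Kratsch and Wahlstr\"om \cite{KW20}. The entropy
estimate in Lemma~\ref{lem:relay} comes from the theory of the Liouville property
\cite{KV83,BDKY15}. The greedy choice of terminals in Lemma~\ref{lem:valve} is
taken from \cite[Lemma~5]{LPZ26}, and the recursion in Corollary~\ref{cor:EP} is
the one used for undirected graphs in \cite{CC13}.

\section{Preliminaries}

Graphs and digraphs are finite and simple, and $\log$ is to base two. Walks,
paths and cycles in digraphs are directed. A \emph{linkage} is a set of
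vertex-disjoint paths. Two subgraphs \emph{meet} if they share a vertex. We write
$N^+(U)$ for the set of out-neighbours of the vertices of $U$.

A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching. To
\emph{bicontract} a vertex of degree two is to contract both its edges and remove
parallel edges. A \emph{matching minor} of $G$ arises from a conformal subgraph
by bicontractions, and this relation is transitive. A connected graph is
\emph{matching covered} if every edge lies in a perfect matching. We write
$\ell\cdot H$ for the disjoint union of $\ell$ copies of $H$.

The \emph{perfect matching width} $\pmw(G)$ is the least $w$ for which $V(G)$ can
be placed bijectively on the leaves of a cubic tree so that every perfect
matching has at most $w$ edges in every cut given by an edge of the tree.

\begin{definition}[$M$-direction]
Let $M$ be a perfect matching of a bipartite graph $G$. The vertices of the
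digraph $D(G,M)$ are the edges of $M$. Denote the white end of $v\in M$ by $v^+$
and its black end by $v^-$. For $u\ne v$ there is an arc $(u,v)$ if
$u^+v^-\in E(G)$.
\end{definition}

Given disjoint cycles of $D(G,M)$, we \emph{switch} along them by matching $v^+$
to $y^-$ for each of their arcs $(v,y)$. The result is again a perfect matching.

A \emph{butterfly minor} is obtained by deletions and by contracting arcs that
are the only arc leaving their tail or the only arc entering their head. These
contractions are bicontractions in $G$. Hence, if $D(H,M')$ is a butterfly minor
of $D(G,M)$, then $H$ is a matching minor of $G$ \cite{McC00}. The
\emph{cylindrical grid} of order $k$ consists of $k$ concentric cycles crossed by
$2k$ radial paths of alternating directions. Contracting every second arc of its
innermost and outermost cycles gives a butterfly minor, which is a direction of
the \emph{bipartite matching grid} $B_k$ of \cite{HRW19}.

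We use directed treewidth $\dtw$ only through the results below. A set
$T\subseteq V(D)$ is \emph{linked} if for all disjoint $A,B\subseteq T$ of equal
size there are $|A|$ disjoint paths from $A$ to $B$. A set $Z$ is
\emph{$t$-robust} if, for every set $Y$ of at most $t$ vertices, some strong
component of $D-Y$ contains more than half of $Z$.

\begin{proposition}[\cite{JRST01,Ree99}; see also {\cite[Section~4]{LPZ26}}]
\label{prop:dtw}
Let $D$ be a digraph.
\begin{enumerate}
\item[(i)] If $D$ has a $t$-robust set, then $\dtw(D)\ge t$.
\item[(ii)] If $\dtw(D)\ge 3w-1$ and $w\ge2$, then $D$ has a linked set of size $w$.
\item[(iii)] A smallest vertex set hitting a family of pairwise meeting strongly
connected subdigraphs is linked.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{HRW19}]\label{prop:pmw}
If $G$ is bipartite and matching covered, then $\pmw(G)=O(\dtw(D(G,M))+1)$ for
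every perfect matching $M$.
\end{proposition}

\begin{theorem}[Luo, Pan and Zhao \cite{LPZ26}]\label{thm:DGT}
There is a function $F(k)=O(k^{92}\log^{15}2k)$ such that every digraph of
directed treewidth at least $F(k)$ has the cylindrical grid of order $k\ge2$ as a
butterfly minor.
\end{theorem}

The last fact is a flow-cut estimate in the style of Leighton and Rao
\cite{LR99}.

\begin{proposition}[{\cite[Section~4]{LPZ26}}]\label{prop:route}
Let $A$ and $A'$ be disjoint subsets of size $m\ge2$ of a linked set. There is a
random path from $A$ to $A'$ whose two ends are independent and uniform, and
which contains any given vertex with probability $O(\log m/m)$.
\end{proposition}

\section{Linked Sets and Relays}\label{sec:relays}

This section has three parts. We first bound the size of the graph in terms of
its linked set. Then we turn the linked set into a family of closed walks.
Finally we find in these walks a well connected structure that meets only few of
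them.

\subsection{Small Witnesses}

\begin{theorem}\label{thm:small}
If $D(G,M)$ has a linked set of size $w\ge2$, then $G$ has a matching minor $G'$
with a perfect matching $M'$ such that $D(G',M')$ has a linked set of size $w$
and at most $w^6+w$ vertices.
\end{theorem}

\begin{proof}
We may assume that no proper matching minor of $G$ has a direction with a linked
set of size $w$. Let $T$ be the linked set of $D=D(G,M)$. Every $v\notin T$ has
out-degree at least two, since otherwise we could delete $v$ or contract its
outgoing arc. So $v^+$ has degree at least three in $G$.

A \emph{state} is a pair $\sigma=(A,B)$ of subsets of $T$ that are either
disjoint and of equal size, or both equal to $T$. Put $G_\sigma=G-A^--B^+$. For
disjoint $A$ and $B$, a perfect matching of $G_\sigma$ corresponds to $|A|$
disjoint paths from $A$ to $B$ together with cycles disjoint from them. Thus
every $G_\sigma$ has a perfect matching.

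Let $e$ be an edge of $G$ that is not in $T$. If every $G_\sigma-e$ had a perfect
matching, then $T$ would extend to a perfect matching of $G-e$ and be linked in
the resulting direction. So $e$ is \emph{forced} in some state $\sigma$, meaning
that it lies in all perfect matchings of $G_\sigma$. For each $v\notin T$ choose
three neighbours $u_1(v),u_2(v),u_3(v)$ of $v^+$, and states $\sigma_i(v)$ in
which $v^+u_i(v)$ is forced.

Consider the biadjacency matrix of $G$ with white rows, black columns and
independent indeterminates on the edges. Let $R_\sigma$ be the inverse of its
submatrix for $G_\sigma$, padded with zeros. By Cramer's rule, $R_\sigma[u,x]\ne0$
if and only if $u,x\in V(G_\sigma)$ and $G_\sigma-u-x$ has a perfect matching. In
particular,
\begin{equation}\label{eq:diag}
  R_{\sigma_j(v)}[u_i(v),v^+]\ne0\quad\text{if and only if}\quad i=j.
\end{equation}
Write the matrix as
$\left(\begin{smallmatrix}N_0&N_1\\N_2&N_3\end{smallmatrix}\right)$, where $N_0$
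is the invertible block of $G_{(T,T)}$. The formula for block inverses gives
\begin{equation}\label{eq:schur}
  R_\sigma=\begin{pmatrix}N_0^{-1}&0\\0&0\end{pmatrix}
  +\begin{pmatrix}-N_0^{-1}N_1\\ I\end{pmatrix}C_\sigma
   \begin{pmatrix}-N_2N_0^{-1}& I\end{pmatrix}.
\end{equation}
Here $C_\sigma$ is the inverse of a submatrix of $N_3-N_2N_0^{-1}N_1$, padded with
zeros to size $w\times w$. Only $C_\sigma$ depends on $\sigma$.

Let $v\ne y$ be vertices of $D-T$ and let $\sigma=\sigma_i(v)$. We claim that at
least one of the following holds.
\begin{enumerate}
\item[(a)] $R_\sigma[u,y^+]=0$ for every neighbour $u$ of $v^+$.
\item[(b)] $R_\sigma[u,v^+]=0$ for every neighbour $u$ of $y^+$.
\end{enumerate}
Fix a perfect matching $N$ of $G_\sigma$. If (a) fails for $u$, then the symmetric
difference of $N$ and a perfect matching of $G_\sigma-u-y^+$ contains an
alternating path from $u$ to $y^+$. So in $D(G_\sigma,N)$ the edge of $N$ at $v^+$
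reaches the edge of $N$ at $y^+$. If (b) fails, the converse holds. If both fail,
the forced edge at $v^+$ lies on a cycle, and switching along this cycle gives a
contradiction. This proves the claim.

For $v,y\in V(D)\setminus T$ put
$\Delta^v_{ij}=R_{\sigma_i(v)}-R_{\sigma_j(v)}$ and
\[
  \varphi(v,y)=\prod_{1\le i<j\le3}
  \Delta^v_{ij}[u_i(v),y^+]\cdot\Delta^v_{ij}[u_i(y),v^+].
\]
By \eqref{eq:diag}, $\varphi(v,v)\ne0$. If $v\ne y$, then two of the three states
of $v$ satisfy the same alternative, so $\varphi(v,y)=0$. By \eqref{eq:schur},
each of the six factors is the inner product of a vector of length $w$ depending
only on $v$ with one depending only on $y$. So the diagonal matrix $\varphi$ has
rank at most $w^6$, and $|V(D)\setminus T|\le w^6$.
\end{proof}

From now on $D=D(G,M)$ has a linked set of size $w$ and at most $n=2w^6$
vertices, and $g=\lceil\log w\rceil$.

\subsection{Lines}

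Fix an integer $d$. A graph is an \emph{$\alpha$-expander} if its maximum degree
is at most $2d$ and every set $U$ of at most half its vertices is left by at
least $\alpha d|U|$ edges.

\begin{lemma}\label{lem:lines}
There is an integer $\Lambda=O(g)$, independent of $d$, with the following
property. If $d\ge100g$ and $h=\lfloor w/2d\rfloor\ge d$, then there is a
$\frac14$-expander whose vertices are $h$ closed walks of $D$, such that adjacent
walks meet and every vertex of $D$ occurs at most $\Lambda$ times in these walks
altogether.
\end{lemma}

\begin{proof}
By the Chernoff bound, the binomial random graph on $h$ vertices with edge
probability $d/h$ is a $\frac14$-expander with positive probability. Fix such a
graph, and disjoint subsets $A,A'$ of size $\lfloor w/2\rfloor$ of the linked set.

Choose a uniform $a_e\in A$ for every edge $e$. For every vertex, with incident
edges $e_1,\dots,e_j$, choose uniform $a'_1,\dots,a'_j\in A'$. Form a closed walk
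through $a_{e_1},a'_1,a_{e_2},\dots,a'_j$, drawing each connecting path from
Proposition~\ref{prop:route} conditioned on its ends. All choices are made
independently.

There are at most $4dh\le2w$ paths, and each contains a given vertex with
probability $O(g/w)$. Each chosen end is used by at most four paths, so the paths
split into seven classes of mutually independent ones. The Chernoff bound and a
union bound over at most $n$ vertices finish the proof.
\end{proof}

We call these closed walks \emph{lines}, and we identify a family of lines with
the subgraph it induces in the expander. Lines will be deleted repeatedly, so we
need the standard pruning argument (see \cite{SW19}).

\begin{lemma}\label{lem:prune}
Let $\Gamma$ be an $\alpha$-expander on $m$ vertices, where $\alpha\le1$. Suppose
that vertices are deleted in rounds, at most $x\le\alpha m/48$ in total. Then
after each round further vertices can be \emph{pruned} so that an
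$\frac\alpha4$-expander remains, and at most $8x/\alpha\le m/6$ vertices are lost
altogether.
\end{lemma}

\begin{proof}
While the remaining graph has a set violating $\frac\alpha4$-expansion, prune this
set. The set $R$ of lost vertices is then always left by at most
$\alpha d|R|/4+2dx$ edges. As long as $|R|\le2m/3$, it is left by at least
$\alpha d|R|/2$ edges, and so $|R|\le8x/\alpha\le m/6$. A single deletion or
pruning step cannot raise $|R|$ from $m/6$ to more than $2m/3$.
\end{proof}

\subsection{Relays}

Put $\kappa=12g+12$.

\begin{definition}[Relay]
A \emph{relay} of size $K$ consists of disjoint sets $Z_0,\dots,Z_6$ of $K$
vertices each, called \emph{ports}, and of a walk $W_{xy}$ from $x$ to $y$ for all
$i<6$, $x\in Z_i$ and $y\in Z_{i+1}$. Moreover, every vertex $v$ of $D$
\emph{spoils} a set of at most $\kappa$ ports. This set contains $v$ if $v$ is a
port, and it contains $x$ or $y$ whenever $v$ lies on $W_{xy}$.
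\end{definition}

We identify a relay with the union of its walks. A vertex set $Y$ spoils the at
most $\kappa|Y|$ ports spoilt by its elements. The walks between the other ports
avoid $Y$.

Given $K\ge g$, define
\begin{equation}\label{eq:par1}
\begin{gathered}
  \theta=\frac1{100K^2},\qquad
  \rho=1+\Bigl\lceil\frac{144\ln(\Lambda n)}{\theta^2}\Bigr\rceil,\qquad
  s=\Bigl\lceil\frac{9\Lambda\rho^6}{\theta}\Bigr\rceil,\\
  \eta=\frac{\theta}{24s\rho^6},\qquad S=18K^2\rho^6s.
\end{gathered}
\end{equation}
View a line as a cyclic sequence of occurrences of vertices. A
\emph{segmentation} of a family of lines partitions each of these sequences into
intervals, called \emph{segments}, so that every segment meets at most $s$
segments, itself included. The partition into single occurrences is a
segmentation, and it has at most $\Lambda n$ segments.

\begin{lemma}\label{lem:relay}
Let $\cF$ be a non-empty family of lines, each of which meets at least $s$ others.
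Fix a segmentation of $\cF$ with the minimum number $\mu$ of segments, and suppose
that the lines of $\cR\subseteq\cF$ carry at most $\eta\mu$ segments. Then the
union of $\cF$ contains a relay of size $K$ that meets no line of $\cR$ and at
most $S$ lines of $\cF$.
\end{lemma}

\begin{proof}
A \emph{mark} is an ordered pair $(I,J)$ of segments that meet, and it
\emph{belongs} to $I$. Every line has at least two segments, since it meets $s$
other lines. Two consecutive segments have more than $s$ marks between them,
since otherwise they could be merged. So the number $N$ of marks satisfies
$s\mu/2\le N\le(\Lambda n)^2$. Assign the same vertex of $I\cap J$ to $(I,J)$ and
$(J,I)$. Place each mark at an occurrence of this vertex in the segment to which
it belongs. This orders the marks of each line cyclically, with ties broken
arbitrarily.

Define a Markov chain on the marks as follows. From $(I,J)$, advance along the
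line of $I$ by a number of marks chosen uniformly from $\{1,\dots,s\}$. If this
leads to $(I',J')$, the next state is $(J',I')$. The part of the line traversed
is a \emph{leg}. It lies in $I$ and the next two segments, so it meets at most
$3s$ lines of $\cF$. Successive legs form a walk in $D$. The transition matrix is
an average of permutation matrices, so the chain $X_0,X_1,\dots$ started from the
uniform distribution is stationary.

Given $X_{j-1}$, the state $X_j$ is uniform among $s$ marks, at most three of
which belong to any one segment. The leg starting at $X_j$ can contain a given
vertex $v$ only if $X_j$ belongs to one of at most $3\Lambda$ segments. Hence
\begin{equation}\label{eq:hit}
  \Pr(v\text{ lies on the leg starting at }X_j\mid X_0)\le 9\Lambda/s
  \qquad\text{for all }j\ge1.
\end{equation}

Call $(I,J)$ \emph{bad} if $I$ or one of the next two segments meets a line of
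$\cR$. There are at most $3s^2\eta\mu$ bad marks. So the probability that one of
$X_0,\dots,X_{\rho^6}$ is bad is at most $(\rho^6+1)\cdot6s\eta\le\theta/2$.

Let $H_j$ be the entropy of $X_j$ given $X_0$, taken with natural logarithms. By
stationarity and the Markov property, the mutual information of $X_i$ and $X_j$
given $X_0$ is $H_j-H_{j-i}$ for $i\le j$. For $i=1$, the data processing
inequality shows that $H_j-H_{j-1}$ is non-increasing in $j$. As $H_j\le\ln N$,
this increment is at most $(\ln N)/j$. Therefore the mutual information of
$X_{\rho^i}$ and $X_{\rho^{i+1}}$ given $X_0$ is at most
$(\ln N)/(\rho-1)\le\theta^2/72$.

Given $X_0$, let $\varepsilon_i$ be the total variation distance between the joint
law of these two states and the product of its marginals. The inequalities of
Pinsker and Jensen give $\mathbb E\,\varepsilon_i\le\theta/12$. So we can fix a
value of $X_0$ for which $\varepsilon_0,\dots,\varepsilon_5\le\theta$ and a bad
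mark occurs by time $\rho^6$ with probability at most $\theta$. We condition on
this value from now on.

For $0\le i\le6$ draw $K$ independent copies of $X_{\rho^i}$, and let $Z_i$
consist of their vertices. For every pair of copies with consecutive indices
$i,i+1$, independently draw a trajectory between them, conditioned on these ends.
It is undefined if the ends have joint probability zero. Each such trajectory is
within total variation distance $\theta$ of the true trajectory from time
$\rho^i$ to time $\rho^{i+1}$. Thus it is undefined or contains a bad mark with
probability at most $2\theta$. By \eqref{eq:hit}, its walk contains a given vertex
with probability at most $\theta+9\Lambda\rho^6/s\le2\theta$.

Put $\lambda=2g+2$ and consider three events.
\begin{itemize}
\item Some trajectory is undefined or contains a bad mark. This has probability
at most $12K^2\theta=0.12$.
\item Two of the $7K$ ports coincide. By \eqref{eq:hit}, this has probability at
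most $25K^2\theta=0.25$.
\item For some $i$, some vertex lies on $\lambda$ walks from $Z_i$ to $Z_{i+1}$
whose ends are pairwise different copies. Such walks are independent, so this has
probability at most $6n(2\theta K^2)^\lambda<0.12$.
\end{itemize}
Choose an outcome in which none of them occurs. By K\H{o}nig's theorem, for every
$v$ and $i$ there are fewer than $\lambda$ ports that include an end of every walk
from $Z_i$ to $Z_{i+1}$ through $v$. So we have a relay. It consists of at most
$6K^2\rho^6$ legs, and none of them starts at a bad mark.
\end{proof}

\section{Disjoint Grids}\label{sec:grids}

A relay may be acyclic. We first show that it then contains a piece which
acquires large directed treewidth once the matching is switched along enough
paths through it. Afterwards we perform the switch for many such pieces at once.

Fix an integer $t\ge2$ and put
\begin{equation}\label{eq:par2}
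\begin{gathered}
  u=(t+1)(\Lambda+4),\qquad \gamma=42(\kappa+1)t,\qquad
  q=\kappa(\gamma+2u),\qquad r=(\kappa+2)u,\\
  b=\kappa r+(\kappa+1)\gamma,\qquad
  K=(\Lambda+1)\kappa b+(\kappa+1)uq+6q.
\end{gathered}
\end{equation}
All relays below have this size $K$.

\subsection{Backward Paths and Valves}

A path is \emph{backward} for a relay if it leads from $Z_j$ to $Z_i$ for some
$i<j$.

\begin{lemma}\label{lem:back}
If the union $D'$ of a family of lines contains a relay, then $D'$ contains $b$
disjoint paths from $Z_6$ to $Z_0$.
\end{lemma}

\begin{proof}
Otherwise a set $C$ of fewer than $b$ vertices meets all such paths. Let $U$ be
the set of vertices reachable from $Z_6\setminus C$ in $D'-C$. The lines leave $U$
at most $\Lambda|C|$ times. Being closed, they enter it equally often. Let $Y$
consist of $C$ and the vertices at which they enter $U$. As $\kappa|Y|<K$, the
relay contains a walk from $Z_0$ to $Z_6$ avoiding $Y$. This walk starts outside
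$U$ and ends in $U$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
If a subdigraph $E$ of $D$ contains a relay and $\dtw(E)<t$, then there is a set
$C$ of at most $\gamma$ vertices such that $E-C$ has no backward path.
\end{lemma}

\begin{proof}
Let $i<j$, and suppose that $E$ has a linkage of more than $2(\kappa+1)t$ paths
from $Z_j$ to $Z_i$. Let $|Y|\le t$. All but at most $(\kappa+1)t$ of the paths
avoid $Y$ and have ends not spoilt by $Y$. The relay joins the last vertex of each
of these paths to the first vertex of each of them, avoiding $Y$. So their first
vertices lie in one strong component of $E-Y$. Thus the first vertices of the
linkage form a $t$-robust set, contrary to Proposition~\ref{prop:dtw}(i). Now
apply Menger's theorem to each of the $21$ pairs $i<j$.
\end{proof}

Next we describe the effect of a switch on a subdigraph $P$ of $D$. Let $\cL$ be a
linkage in $P$ whose sets $A'$ and $B'$ of first and last vertices are disjoint.
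For $v\in V(P)\setminus B'$, let $\pi(v)$ be the successor of $v$ on $\cL$ if $v$
lies on $\cL$, and let $\pi(v)=v$ otherwise. Then $\pi$ is a bijection onto
$V(P)\setminus A'$. Let $P_\cL$ be the digraph on $V(P)\setminus B'$ with an arc
$(v,y)$, for $v\ne y$, whenever $\pi(y)=v$ or $(v,\pi(y))$ is an arc of $P$.

Suppose that $M'$ arises by switching along disjoint cycles that contain $\cL$ and
no further vertex of $P$. Then $M'$ matches $v^+$ to $\pi(v)^-$. Identifying $v$
with this edge, we see that $P_\cL$ is a subdigraph of $D(G,M')$.

\begin{definition}[Valve]
A \emph{valve} is a subdigraph $P$ with two disjoint sets $A,B$ of $u$ vertices
each and the following property. For all $A'\subseteq A$ and $B'\subseteq B$ with
$|A'|=|B'|>t$, there is a linkage $\cL$ of $|A'|$ paths from $A'$ to $B'$ in $P$
such that $\dtw(P_\cL)\ge t$.
\end{definition}

\begin{lemma}\label{lem:valve}
Let $X$ be a relay and let $C$ be a set of at most $\gamma$ vertices such that
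$X-C$ has no backward path. Let $Z^{\mathrm{in}}\subseteq Z_0$ and
$Z^{\mathrm{out}}\subseteq Z_6$ each consist of at least $\kappa r$ ports not
spoilt by $C$. Then $X-C$ contains
\begin{enumerate}
\item[(i)] a valve $(P,A,B)$ whose vertices all lie on walks from $Z_1$ to $Z_5$
in $X-C$, and
\item[(ii)] linkages of $u$ paths from $Z^{\mathrm{in}}$ to $A$ and from $B$ to
$Z^{\mathrm{out}}$, each path meeting $P$ only in its end in $A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i'$ consist of the ports of $Z_i$ not spoilt by $C$, and let $P$ be the
union of all walks from $Z_1'$ to $Z_5'$ in $X-C$. It contains every $W_{xy}$ with
ends in $Z_1'\cup\dots\cup Z_5'$. Below, $N^+$ is taken in $P$, and we put
\[
  \partial_AU=(A\cup N^+(U))\setminus U.
\]

Fewer than $r$ vertices spoil fewer than $\kappa r$ ports. So, by Menger's
theorem, $X-C$ contains $r$ disjoint paths from $Z^{\mathrm{in}}$ to $Z_1'$. Once
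such a path enters $P$ it stays there. Let $A_0$ be the set of the first vertices
in $P$ of these paths. For $x\in A_0$, call the rest of its path the \emph{tail}
of $x$.

Call $U\subseteq V(P)$ \emph{small} if $|U\cap Z_2|\le q$. Call $A\subseteq A_0$
\emph{free} if $|\partial_AU|\ge|A|$ for all small $U$. The empty set is free. We
show that a free set $A$ with $|A|<u$ can be enlarged.

If $x\in A_0\setminus A$ and $A\cup\{x\}$ is not free, then there is a small set
$U_x$ with $|\partial_AU_x|=|A|$ and $x\in U_x\cup N^+(U_x)$. Suppose this happens
for $(\kappa+1)u$ vertices $x$, and let $U$ be the union of their sets $U_x$. The
function
\[
  U\mapsto|\partial_AU|=|A\cup U\cup N^+(U)|-|U|
\]
is submodular, and subsets of small sets are small. Adding the sets $U_x$ one at a
time therefore shows that $Y=\partial_AU$ has at most $|A|<u$ elements.

One of our vertices $x$ thus has a tail that avoids $Y$ and ends in a port not
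spoilt by $Y$. This tail lies in $U$, and so does every port of $Z_2$ not spoilt
by $C\cup Y$. Hence $|U\cap Z_2|\ge K-q>(\kappa+1)uq$, although $U$ is a union of
$(\kappa+1)u$ small sets. This is a contradiction. As $r=(\kappa+2)u$, the set $A$
can be enlarged.

So there is a free set $A$ of size $u$. By symmetry we obtain a set $B$, with
$Z_4,Z_5,Z_6$ in the roles of $Z_2,Z_1,Z_0$. This gives (ii). The sets $A$ and $B$
are disjoint, and $B$ avoids $Z_3$, because there is no backward path. Applying
freeness to the set of vertices reachable from $A$ after the deletion of a
separator, Menger's theorem yields:
\begin{itemize}
\item[$(*)$] For every set $Q$ of at most $q$ ports, $P$ contains $u$ disjoint
paths from $A$ to $Z_2\setminus Q$, and $u$ disjoint paths from $Z_4\setminus Q$
to $B$.
\end{itemize}

Now let $A'\subseteq A$ and $B'\subseteq B$ have size $a>t$. Given $Y$ with
$|Y|<a$, apply $(*)$ to the ports spoilt by $C\cup Y$. One of the paths starting
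in $A'$ and one of the paths ending in $B'$ avoid $Y$, and we can join them
through an unspoilt port of $Z_3$. So $P$ contains a linkage $\cL$ of $a$ paths
from $A'$ to $B'$.

It remains to show that $Z_3'$ is $t$-robust in $P_\cL$. Suppose that a set $Y_0$
with $|Y_0|\le t$ witnesses the contrary. Collect strong components of
$P_\cL-Y_0$ in reverse topological order until they contain a quarter of $Z_3'$.
Their union $U$ has no out-neighbour in $P_\cL$ outside $U\cup Y_0$. Both $U$ and
its complement contain at least $|Z_3'|/4>q$ ports of $Z_3'$.

By the definition of $P_\cL$, we have
$(U\cup N^+(U))\setminus A'\subseteq\pi(U\cup Y_0)$. Hence $Y=\partial_{A'}U$
satisfies
\[
  |Y|\le a+t.
\]
Let $Q$ be the set of ports spoilt by $C\cup Y$, so that $|Q|\le q$. Since $U$
contains a port of $Z_3\setminus Q$, it contains $Z_4\setminus Q$. Since it misses
a port of $Z_3\setminus Q$, it is disjoint from $Z_2\setminus Q$.

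Take from $(*)$ the $a$ paths starting in $A'$ and the $a$ paths ending in $B'$.
The former start in $U\cup Y$ and end outside $U$. The latter start in $U$ and end
outside $U$, as $U\cap B'=\emptyset$. So all of them meet $Y$. They are pairwise
disjoint, because there is no path from $Z_4$ to $Z_2$. Thus $2a\le a+t$, a
contradiction.
\end{proof}

\subsection{The Grid Theorem for Many Grids}

We can now split a large linked set into many parts of large width. This step
does not use any grid theorem.

\begin{theorem}\label{thm:split}
There is a constant $c_1$ such that the following holds for all $\ell\ge1$ and
$t\ge2$. If $D(G,M)$ has a linked set of size at least $\ell(t\log2\ell)^{c_1}$,
then $G$ has a matching minor $G'$ with a perfect matching $M'$ such that
$D(G',M')$ contains $\ell$ disjoint subdigraphs of directed treewidth at
least~$t$.
\end{theorem}

\begin{proof}
Let $w=\lceil\ell(t\log2\ell)^{c_1}\rceil$. By Theorem~\ref{thm:small} we may
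assume that $D=D(G,M)$ has at most $n$ vertices. In addition to \eqref{eq:par1}
and \eqref{eq:par2}, put
\begin{gather*}
  d=16s,\qquad \delta=800g,\qquad L=512(S+u\delta)+1,\\
  S'=S+2b(L+\Lambda)+u\delta,\qquad f=256\,\ell S'.
\end{gather*}
The numbers $d$, $S'$ and $1/\eta$ are bounded by a fixed power of $tg$. With
$y=t\log2\ell\ge2$ we have $tg\le(c_1+2)y^2$. So, if $c_1$ is large enough, then
\begin{equation}\label{eq:h}
  h=\lfloor w/2d\rfloor\ \ge\ 192f\bigl(1+\ln(\Lambda n)/\eta\bigr).
\end{equation}
This inequality gives $h\ge d$ and justifies every use of Lemma~\ref{lem:prune}
below. Take $h$ lines as in Lemma~\ref{lem:lines}. In a $\frac1{256}$-expander on
at most $w$ vertices, balls grow by a factor $1+\frac1{512}$ until they contain
more than half the graph. So its shortest paths have at most $\delta$ vertices.

\medskip\noindent\emph{Step 1: Removing heavy lines.}
Suppose that the current family has a minimum segmentation, with $\mu$ segments
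say, in which some set of at most $f$ lines carries more than $\eta\mu$ segments.
Then delete these lines and prune. A segmentation restricts to one of any
subfamily, so the minimum number of segments drops by a factor $1-\eta$. Hence
this happens at most $\ln(\Lambda n)/\eta$ times.

We end with a $\frac1{16}$-expander $\cF$. Each of its lines meets at least
$d/16=s$ others. Moreover, Lemma~\ref{lem:relay} applies to every
$\cR\subseteq\cF$ with $|\cR|\le f$.

\medskip\noindent\emph{Step 2: Finding the pieces.}
We perform $2\ell$ rounds and maintain a shrinking family $\cA\subseteq\cF$ of
\emph{active} lines, initially $\cF$. Each round deletes at most $S'$ lines and
prunes. By Lemma~\ref{lem:prune}, $\cA$ is always a $\frac1{64}$-expander and
$|\cF\setminus\cA|\le f$.

In a round, take a relay $X$ that meets no line of $\cF\setminus\cA$ and at most
$S$ active lines. It lies in the union of the active lines. By
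Lemma~\ref{lem:back}, this union contains $b$ disjoint paths from $Z_6$ to $Z_0$.
If such a path meets fewer than $L$ active lines, keep all of it. Otherwise keep
its shortest initial subpath and its shortest final subpath that meet at least $L$
active lines. Let $E$ be the union of $X$ and everything kept. It meets at most
$S+2b(L+\Lambda)$ active lines.

If $\dtw(E)\ge t$, call the round \emph{closed}. Otherwise call it \emph{open},
and take $C$ from Lemma~\ref{lem:cut}. At least $b-(\kappa+1)\gamma=\kappa r$ of
the $b$ paths avoid $C$ and have ends not spoilt by $C$. None of these was kept
for meeting fewer than $L$ lines, since it would be a backward path in $E-C$.
Apply Lemma~\ref{lem:valve} to their ends to obtain a valve $(P,A,B)$. The kept
parts of these paths avoid $P$. Indeed, otherwise $E-C$ would contain a path from
$Z_6$ to $Z_5$ or from $Z_1$ to $Z_0$.

Pair the vertices of $B$ with those of $A$ arbitrarily, and treat the $u$ pairs in
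turn. Lemma~\ref{lem:valve}(ii) leads from the vertex in $B$ to the start of a
kept initial subpath, and from the end of a kept final subpath to the vertex in
$A$. Temporarily delete from $\cA$ the lines that meet $X$ and the lines used for
earlier pairs, and prune. At most $S+u\delta$ lines are deleted, so fewer than $L$
are lost. Hence both subpaths meet a line of the remaining $\frac1{256}$-expander.

Join these two lines by a path of at most $\delta$ lines in the expander, and call
its lines \emph{used}. Lines are strongly connected, and adjacent lines meet. So
we obtain a path in $D$ from the vertex in $B$ to the vertex in $A$ whose interior
avoids $P$. We call it a \emph{return}. A vertex lies on at most four returns of
this round through $E$, and on at most one further return for each used line that
contains it.

At the end of the round, delete from $\cA$ all used lines and all lines that meet
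$E$, and prune.

The digraphs $E$ of different rounds are disjoint, since later ones lie on lines
that avoid the earlier ones. For the same reason, a used line avoids the digraphs
$E$ of earlier rounds. It avoids the relay of its own round by its choice. It
avoids the relays of later rounds because it is no longer active. So the interior
of every return avoids all valves. No line is used twice, so every vertex lies on
at most $\Lambda+4$ returns.

\medskip\noindent\emph{Step 3: Switching.}
If $\ell$ rounds are closed, we are done with $M'=M$. Otherwise let
$(P_i,A_i,B_i)$, for $1\le i\le\ell$, be valves from open rounds. Form a network
from the union of their returns, with capacity one at every vertex. For each $i$
add a \emph{hub} of capacity $u$, with arcs from $A_i$ to the hub and from the hub
to $B_i$.

Sending $1/(\Lambda+4)$ along every return and through its hub gives a feasible
circulation with $t+1$ units through each hub. By the integrality of network
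flows, there is an integral circulation with at least $t+1$ units through each
hub. It yields disjoint paths from $\bigcup_iB_i$ to $\bigcup_iA_i$ whose
interiors avoid the valves. Their ends form sets $A_i'\subseteq A_i$ and
$B_i'\subseteq B_i$ with $|A_i'|=|B_i'|>t$.

Take a linkage $\cL_i$ from $A_i'$ to $B_i'$ in $P_i$ as in the definition of a
valve. All these paths together form disjoint cycles of $D$. Let $M'$ arise by
switching along them. Then the digraphs $(P_i)_{\cL_i}$ are disjoint subdigraphs
of $D(G,M')$, and each has directed treewidth at least $t$.
\end{proof}

Our main theorem follows by finding one grid in each part.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for all $k\ge2$ and $\ell\ge1$, every bipartite
matching covered graph $G$ with $\pmw(G)\ge\ell(k\log2\ell)^c$ contains
$\ell\cdot B_k$ as a matching minor. The same conclusion holds for every bipartite
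graph $G$ with a perfect matching $M$ such that $D(G,M)$ has a linked set of size
at least $\ell(k\log2\ell)^c$.
\end{theorem}

\begin{proof}
Let $t=\max\{2,\lceil F(k)\rceil\}$, with $F$ as in Theorem~\ref{thm:DGT}. This is
bounded by a fixed power of $k$. By Propositions~\ref{prop:pmw} and
\ref{prop:dtw}(ii), for large $c$ either hypothesis gives a linked set of size at
least $\ell(t\log2\ell)^{c_1}$. Take $G'$ and $M'$ from Theorem~\ref{thm:split}.
Each of the $\ell$ disjoint subdigraphs has the cylindrical grid of order $k$, and
hence a direction of $B_k$, as a butterfly minor. So $\ell\cdot B_k$ is a matching
minor of $G'$, and therefore of $G$.
\end{proof}

By \cite{GKW24}, a planar bipartite matching covered graph $H$ is a matching minor
of every bipartite matching covered graph of sufficiently large perfect matching
width. The grids have unbounded width \cite{HRW19}, so $H$ is a matching minor of
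some $B_k$. This gives the following bound. Note that the $\ell$ copies of $H$ in
its first outcome need not be conformal with respect to the given matching $M$.

\begin{corollary}\label{cor:EP}
Let $H$ be a planar bipartite matching covered graph, and let $G$ be a bipartite
graph with a perfect matching $M$. For every $\ell\ge1$, either $\ell\cdot H$ is a
matching minor of $G$, or there are $O_H(\ell\log^{c+1}2\ell)$ edges of $M$ such
that deleting their ends leaves a graph without $H$ as a matching minor.
\end{corollary}

\begin{proof}
Let $H$ be a matching minor of $B_k$. For $U\subseteq M$, let $\nu(U)$ be the
largest $j$ such that $j\cdot H$ is a matching minor of $G[U^+\cup U^-]$. This
function is monotone, and it is superadditive on disjoint sets. Suppose that
$1\le\nu(M)<\ell$.

The strongly connected subdigraphs of $D(G,M)$ whose vertex sets have value
greater than $\nu(M)/2$ pairwise meet. By Proposition~\ref{prop:dtw}(iii) and
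Theorem~\ref{thm:main}, they can be hit by at most $2\nu(M)(k\log2\ell)^c$
vertices. Delete these vertices, and repeat in every strong component of positive
value.

The values at least halve from one level of the recursion to the next, and on each
level they sum to less than $\ell$. So there are at most $\log2\ell$ levels, and
at most $2\ell k^c\log^{c+1}2\ell$ vertices are deleted. In the end every strong
component has value zero. Edges between different strong components lie in no
perfect matching. As $H$ is connected and matching covered, it is not a matching
minor of the remaining graph.
\end{proof}

\begin{thebibliography}{MMPRS22}
\bibitem[BDKY15]{BDKY15} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin.
Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.

\bibitem[CC13]{CC13} C.~Chekuri and J.~Chuzhoy. Large-treewidth graph
decompositions and applications. In \emph{STOC}, 2013.

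\bibitem[CC15]{CC15} C.~Chekuri and J.~Chuzhoy. Degree-3 treewidth sparsifiers. In
\emph{SODA}, 2015.

\bibitem[CHJR19]{CHJR19} W.~Cames van Batenburg, T.~Huynh, G.~Joret and
J.-F.~Raymond. A tight Erd\H{o}s-P\'osa function for planar minors.
\emph{Advances in Combinatorics}, 2019. arXiv:1807.04969.

\bibitem[CILNS26]{CILNS26} V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira and
I.~Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid
Theorem. arXiv:2611.34710, 2026.

\bibitem[CLNS26]{CLNS26} V.~Campos, R.~Lopes, R.~Nogueira and I.~Sau. Polynomial
directed treewidth forces a large bramble with congestion two. arXiv:2610.13270,
2026.

\bibitem[GKW24]{GKW24} A.~C.~Giannopoulou, S.~Kreutzer and S.~Wiederrecht.
Excluding a planar matching minor in bipartite graphs. \emph{J. Combin. Theory
Ser. B}, 2024. arXiv:2106.00703.

\bibitem[HRW19]{HRW19} M.~Hatzel, R.~Rabinovich and S.~Wiederrecht. Cyclewidth and
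the grid theorem for perfect matching width of bipartite graphs.
arXiv:1902.01322, 2019.

\bibitem[JRST01]{JRST01} T.~Johnson, N.~Robertson, P.~D.~Seymour and R.~Thomas.
Directed tree-width. \emph{J. Combin. Theory Ser. B} 82, 2001.

\bibitem[KK15]{KK15} K.~Kawarabayashi and S.~Kreutzer. The directed grid theorem.
In \emph{STOC}, 2015.

\bibitem[KV83]{KV83} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete
groups: boundary and entropy. \emph{Ann. Probab.} 11, 1983.

\bibitem[KW20]{KW20} S.~Kratsch and M.~Wahlstr\"om. Representative sets and
irrelevant vertices: new tools for kernelization. \emph{J. ACM} 67, 2020.

\bibitem[LPZ26]{LPZ26} Y.~Luo, M.~Pan and Y.~Zhao. A fixed point proof of the
Directed Grid Theorem. arXiv:2612.30023, 2026.

\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut
theorems and their use in designing approximation algorithms. \emph{J. ACM} 46,
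1999.

\bibitem[McC00]{McC00} W.~McCuaig. Even dicycles. \emph{J. Graph Theory} 35, 2000.

\bibitem[MMPRS22]{MMPRS22} T.~Masa\v{r}\'ik, I.~Muzi, M.~Pilipczuk,
P.~Rz\k{a}\.zewski and M.~Sorge. Packing directed cycles quarter- and
half-integrally. \emph{Combinatorica} 42, 2022.

\bibitem[Nor05]{Nor05} S.~Norine. \emph{Matching structure and Pfaffian
orientations of graphs}. PhD thesis, Georgia Institute of Technology, 2005.

\bibitem[Ree99]{Ree99} B.~Reed. Introducing directed tree width. \emph{Electron.
Notes Discrete Math.} 3, 1999.

\bibitem[RS86]{RS86} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a
planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem[SW19]{SW19} T.~Saranurak and D.~Wang. Expander decomposition and pruning:
faster, stronger, and simpler. In \emph{SODA}, 2019.
\end{thebibliography}

\end{document}
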